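\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title[Nonlinear action limits]{Nonlinear action limits under $L^\infty$-equicontinuity and unbounded coupling}
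\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sclosa and Tanzi proved that an action convergent sequence of nonlinear maps has a uniformly continuous limit exactly when it is $L^1$-equicontinuous. We prove that $L^\infty$-equicontinuity already yields a Borel limit on a standard probability space, also for maps with unbounded values. The limit keeps every $L^p\to L^q$ modulus of the sequence, $1\le p,q\le\infty$, apart from an unavoidable countable set of states when $p=\infty$. This covers averaging and maximum dynamics on arbitrary graphs, and a variant captures their trajectories. With no continuity assumption, we characterize the sequences that have a limit on some probability space, and show that no Borel criterion characterizes those with a limit on a standard one. We also remove the bound on row sums from their pairwise coupling theorem, and determine exactly which graph sequences admit all couplings and which couplings admit all graph sequences.
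\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Action convergence, introduced by Backhausz and Szegedy~\cite{BS}, compares operators on different probability spaces through the joint laws of their inputs and outputs. Its basic theorem provides a limit for every convergent sequence of linear operators whose norms $\norm{\cdot}_{p\to q}$ are bounded for some $p<\infty$. The restriction on $p$ forces sets of vertices with small weight to have small influence. Hru\v{s}kov\'a~\cite{Hr} raised the case $p=\infty$, and found limits for stars and, more generally, for cones over convergent graph sequences.

For nonlinear maps, the existence problem was left open by Le and Jegelka~\cite[Section~4.4]{LJ}. Sclosa and Tanzi~\cite{ST} recently solved it for $L^1$-equicontinuous self-maps of the $L^\infty$ unit ball, and sketched an extension to all $p<\infty$. They also showed that the coupled maps
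\begin{equation}\label{eq:network}
 (T_nu)(i)=F\Bigl(u(i),\sum_jW_n(i,j)\,G(u(i),u(j))\Bigr)
\end{equation}
converge, together with their trajectories, if the matrices $W_n$ converge, are $L^1$-equicontinuous, and satisfy $\sum_j|W_n(i,j)|\le1$. A related continuity theorem for message passing networks, also under a bound on row sums, appears in~\cite{AGL}.

Many network dynamics violate these assumptions. If each vertex takes the maximum over its neighbours, one vertex can change the state of the whole graph. Such rules are stable only under perturbations that are small at \emph{every} vertex. Our main result is that this stability is enough for a limit to exist (Theorem~\ref{A}), which completes the range of the nonlinear existence theorem with the endpoint $p=\infty$. We then extend the other two main theorems of~\cite{ST} (Theorems~\ref{B} and~\ref{C}), and describe what happens with no equicontinuity at all (Theorem~\ref{D}).

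\subsection{Main idea}
The constructions in~\cite{BS,ST} define the limit on an $L^1$-dense family of states and extend it by continuity. For $p=\infty$ the first step still gives a map $T_0$ on the continuous states of a compact space. The second step fails, since $f_j\to u$ almost everywhere says nothing about $T_0f_j$. A weak limit of the outputs may have the wrong law. Enlarging the space to accommodate an output for each of continuum many states may destroy separability.

We show that the approximants of $u$ can be chosen so that the outputs converge \emph{strongly}. Suppose that $(f_j)$ is monotone, and form the averages $(f_{j_1}+\dots+f_{j_k})/k$. Two averages with interlacing indices are uniformly $2/k$-close, so their outputs are close. On the other hand, the fluctuations of these two outputs around their weak limit are asymptotically orthogonal. Hence the fluctuations are small. A general state is reached in two monotone steps, because $u=\inf_m\sup_{j\ge m}f_j$.

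\subsection{Main results}
Probability spaces are standard Borel unless we say otherwise. The set of \emph{states} is $B(\mu):=L^\infty_{[-1,1]}(\mu)$, with the $L^1$ topology. The space $L^0(\mu)$ of real measurable functions carries the metric given by $\norm f_0:=\int\min(1,|f|)\,d\mu$. A family of functions, possibly on different spaces, is \emph{tight} if their laws are tight. By a \emph{map} on $(\Omega,\mu)$ we mean any $T\colon B(\mu)\to L^0(\mu)$ with tight range. The class $\cT$ of~\cite{ST} consists of the uniformly continuous maps with values in $B(\mu)$. We write $\cD_\mu$ for joint laws, and let maps act on tuples componentwise.

\begin{definition}[\cite{BS,ST}]
The \emph{$k$-profile} of $T$ is $P_k(T):=\{\cD_\mu(u,Tu):u\in B(\mu)^k\}$. A sequence $(T_n)$ of maps on spaces $(\Omega_n,\mu_n)$ is \emph{action convergent} if, for every $k$, the sets $\overline{P_k(T_n)}$ converge to a closed set $Q_k$ in the Hausdorff distance $d_H$ of the L\'evy--Prokhorov metric. A map $T$ is a \emph{limit}, written $T_n\to T$, if $\overline{P_k(T)}=Q_k$ for every $k$.
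\end{definition}

A \emph{modulus} is a nondecreasing right-continuous $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. For $p\in[1,\infty]$ and $q\in\{0\}\cup[1,\infty]$, it is a \emph{$(p,q)$-modulus} of $T$ if
\[
 \norm{Tu-Tw}_q\le\omega(\norm{u-w}_p)\qquad\text{for all }u,w\in B(\mu).
\]
A sequence is \emph{$L^p$-equicontinuous} if it has a common $(p,0)$-modulus. Every $(p,q)$-modulus is an $(\infty,0)$-modulus, so $L^\infty$-equicontinuity is the weakest of all these conditions.

We also allow limits with a countable set $Z$ of \emph{hidden vertices}, which have weight zero. Their states are the pairs $x=(u,\xi)$ in $X(\mu):=B(\mu)\times[-1,1]^Z$. This space has the product topology, and we put $\norm x_\infty:=\max(\norm u_\infty,\sup|\xi|)$. Profiles record only the \emph{visible part} $u$ of a state.

\begin{maintheorem}[Existence]\label{A}
Every $L^\infty$-equicontinuous action convergent sequence $(T_n)$ has a Borel limit $T$ on a standard probability space $(\Omega,\mu)$. Moreover:
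\begin{enumerate}[(a)]
\item There is a countable set $N\subseteq B(\mu)$ such that every common $(p,q)$-modulus of the $T_n$ holds for $T$ on $B(\mu)\setminus N$. If $p<\infty$, it holds on all of $B(\mu)$.
\item There is a Borel limit $S\colon X(\mu)\to L^0(\mu)$ with hidden vertices for which every common $(\infty,q)$-modulus holds on all of $X(\mu)$.
\end{enumerate}
\end{maintheorem}

For $p=q=1$ and values in $[-1,1]$, we recover the existence statement of~\cite[Theorem~A]{ST}. For $p<\infty$, we obtain the generalization proposed in~\cite[Section~7.3]{ST}. For $p=\infty$, the set $N$ cannot be omitted (Example~\ref{ex:N}).

Our second result concerns~\eqref{eq:network}. A \emph{linear sequence} is an $L^1$-equicontinuous action convergent sequence of maps given by linear operators $W_n\colon L^\infty(\mu_n)\to L^0(\mu_n)$. No norm bound is imposed. Its limit $W$ is again linear (Section~\ref{sec:B}). For $G\in C([-1,1]^2)$ and a simple state $u=\sum_jc_j\1_{E_j}$, where $(E_j)$ is a finite partition, set
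\[
 W[G]u:=\sum_jG(u,c_j)\,W\1_{E_j}.
\]
For a matrix this is the inner sum in~\eqref{eq:network}. We call $G$ \emph{admissible} for $(W_n)$ if $W_n[G]$ and $W[G]$ extend to uniformly continuous maps and $W_n[G]\to W[G]$. In that case, for every continuous $F\colon[-1,1]\times\R\to[-1,1]$, the maps $u\mapsto F(u,W_n[G]u)$ converge in $\cT$ to $u\mapsto F(u,W[G]u)$.

\begin{maintheorem}[Pairwise coupling]\label{B}\leavevmode
\begin{enumerate}[(a)]
\item All continuous $G$ are admissible for a given linear sequence if and only if its \emph{row sums} $\sum_j|W_n\1_{E_j}|$, over all $n$ and all finite partitions, are tight.
\item A given continuous $G$ is admissible for all linear sequences if and only if
\begin{equation}\label{eq:V}
 G(s,t)=\sum_{l\ge1}a_l(s)b_l(t),\qquad a_l,b_l\in C[-1,1],\qquad\sum_l\norm{a_l}_\infty\norm{b_l}_\infty<\infty.
\end{equation}
This is necessary already for sequences of matrices bounded in $\norm\cdot_{2\to2}$.
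\item Let $p,q\in[1,\infty]$, let $p'$ be conjugate to $p$, and let $r:=\max\{2,p',q\}$. Consider the linear sequences bounded in $\norm\cdot_{p\to q}$. If $r=\infty$, every continuous $G$ is admissible for all of them. If $r<\infty$ and $\kappa$ is a concave modulus, every $G$ with modulus $\kappa$ is admissible for all of them if and only if
\begin{equation}\label{eq:dini}
 \sum_{j\ge0}2^{j/r}\kappa(2^{-j})<\infty.
\end{equation}
\end{enumerate}
\end{maintheorem}

The case of row sums at most $1$ in~(a) is~\cite[Theorem~B]{ST}. The functions~\eqref{eq:V} form the tensor algebra of Varopoulos~\cite{Va}. For H\"older couplings, \eqref{eq:dini} says that the exponent exceeds $1/r$.

Our third result produces a limit that can be iterated. The \emph{trajectory profile} $P_k^{(t)}(T)$ of a self-map is the set of joint laws of the visible parts of $x,Tx,\dots,T^tx$, where $x$ ranges over $k$-tuples of states.

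\begin{maintheorem}[Trajectories]\label{C}
Let $T_n\colon B(\mu_n)\to B(\mu_n)$ have a common $(\infty,\infty)$-modulus $\omega$. There are a standard space $(\Omega,\mu)$ and a self-map $\widehat T$ of $X(\mu)$ such that, along a subsequence,
\[
 d_H\bigl(P_k^{(t)}(T_n),P_k^{(t)}(\widehat T)\bigr)\to0\qquad\text{for all }t,k\ge1.
\]
Moreover $\norm{\widehat T^tx-\widehat T^tx'}_\infty\le\omega^t(19\norm{x-x'}_\infty)$, where $\omega^t$ is the $t$-fold composition.
\end{maintheorem}

Both the subsequence and the hidden vertices are needed (Example~\ref{ex:traj}).

Finally, one would like an exact criterion for the existence of a limit, with no continuity required. Call a law of $(x_1,\dots,x_k,y_1,\dots,y_k)$ \emph{single-valued} if $y_i=y_j$ almost surely whenever $x_i=x_j$ almost surely. Let $\cQ$ be the compact metrizable space of all limits $(Q_k)_{k\ge1}$ of action convergent sequences in $\cT$, with the product of the Hausdorff topologies.

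\begin{maintheorem}[No equicontinuity]\label{D}\leavevmode
\begin{enumerate}[(a)]
\item An action convergent sequence has a limit on some probability space, not necessarily standard, if and only if single-valued laws are dense in every $Q_k$.
\item The elements of $\cQ$ realized by a map on a standard space form a non-Borel set.
\end{enumerate}
\end{maintheorem}

Thus no condition on profiles of the usual $\ve$--$\delta$ type can characterize the existence of a limit on a standard space.

\subsubsection*{Overview of the proofs}
Theorems~\ref{A} and~\ref{C} follow from Lemma~\ref{lem:inter}. It provides one filter, on one metric space, along which all uniformly continuous functions with tight range in $L^0$ converge. The interlacing estimate behind it is due to Kalton~\cite{Ka}, following Raynaud~\cite{Ra}; they used it to rule out uniform embeddings of $c_0$. Averages along widely spaced indices also occur in the work of Davie and Gamelin~\cite{DG} on polynomials. We combine these ideas with martingale approximation and with a variant of the countable construction in~\cite{BS,ST}. Theorem~\ref{B} joins the ``lift and repair'' principle of~\cite{ST} with classical factorization theorems. Theorem~\ref{D} uses Baire category and ultraproducts.

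\section{Dynamics on large graphs: examples}

Any sequence of maps whose outputs form a tight family has an action convergent subsequence, by Prokhorov's theorem. We pass to one when needed.

\begin{example}[Averages and maxima]
Fix continuous $F,G\colon[-1,1]^2\to[-1,1]$. The maps~\eqref{eq:network} with $\sum_j|W_n(i,j)|\le1$ have an $(\infty,\infty)$-modulus depending only on $F$ and $G$. So do the maps
\[
 (T_nu)(i)=F\Bigl(u(i),\max_{j\sim i}G(u(i),u(j))\Bigr)
\]
on graphs without isolated vertices, and their analogues with medians. Theorems~\ref{A} and~\ref{C} therefore apply, whatever the graphs and the vertex weights. In contrast, $T_nu=\max_{j\le n}u(j)$ is not $L^1$-equicontinuous for any choice of weights: some vertex has weight at most $1/n$, and it can move the output from $-1$ to $1$.
\end{example}

\begin{example}[Unbounded row sums]
For nonnegative matrices the row sums equal $W_n\1$, and are tight by action convergence. Hence all continuous couplings are admissible for every linear sequence of nonnegatively weighted graphs, however normalized. Random matrices with independent uniform entries $\pm n^{-1/2}$ have absolute row sums $\sqrt n$, and almost surely bounded $2\to2$ norms. For them, all H\"older couplings of exponent above $1/2$ are admissible, while some continuous couplings are not.
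\end{example}

In the next two examples, $\{1,\dots,n\}$ carries the uniform measure.

\begin{example}[The exceptional set]\label{ex:N}
Let $T_nu$ be the constant $u(1)\bigl(1-\max_{i\ge2}|u(i)|\bigr)$. These maps are $2$-Lipschitz for $\norm\cdot_\infty$. Under every law in $Q_1$, the output $y$ is constant and $|x|+|y|\le1$ almost surely. Also $\delta_{(0,1)},\delta_{(0,-1)}\in Q_1$. So every limit $T$ has constant outputs, satisfies $\norm u_\infty+|Tu|\le1$, and takes values arbitrarily close to both $1$ and $-1$. It is therefore discontinuous at $0$ for $\norm\cdot_\infty$.
\end{example}

\begin{example}[Hidden vertices]\label{ex:traj}
Let $T_nu(1)=\min(1,u(1)+1)$, and $T_nu(i)=\max(0,u(1))$ for $i\ge2$. In the limit, the states at times $1$ and $2$ are constants $b,c$ with $b=0$ or $c=1$, and every $c\in[0,1]$ occurs. A map without hidden vertices could only give $c\in\{T0,1\}$. If instead $T_nu(1)=(-1)^n$ and $T_nu(i)=u(1)$ for $i\ge2$, then $(T_n)$ is action convergent but $(T_n^2)$ is not.
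\end{example}

\begin{example}[No limit]
On $[0,1]$, let $T_nu$ be the constant $\min(1,n\norm u_1)$. Then $T_n\in\cT$. A limit would satisfy $Tu=1$ for all $u\ne0$, whereas $\delta_{(0,c)}\in Q_1$ for every $c\in[0,1]$. So there is no limit on any probability space.
\end{example}

\section{Proofs of Theorems~\ref{A} and~\ref{C}}

\subsection{Preliminaries}\label{sec:prelim}
Let $(T_n)$ be action convergent. The sets $\overline{P_k(T_n)}$ are compact and converge in a complete space. Hence their union with $Q_k$ is compact. In particular, the outputs $T_nu$ form a tight family, and every sequence $\rho_n\in P_k(T_n)$ has a cluster point, which lies in $Q_k$. Conversely, each $\rho\in Q_k$ is the limit of such a sequence.

For every $q$, the quantity $\norm f_q$ is a lower semicontinuous function of the law of $f$. For $p<\infty$ and $|f|\le2$, the quantity $\norm f_p$ is continuous in the law. Applying this to $2$-profiles shows that, for $p<\infty$, a common $(p,q)$-modulus holds for every limit.

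\subsection{The interlacing lemma}
Let $\Sigma$ be the countable set of measures $\sigma_{\mathbf j}:=\frac1k\sum_{i=1}^k\delta_{j_i}$, for $k\ge1$ and $\mathbf j\in\N^k$, with the metric
\[
 d(\sigma,\sigma'):=\sup_l|\sigma([1,l])-\sigma'([1,l])|.
\]
For a bounded function $\psi\colon\Sigma\to\R$, put
\[
 M\psi:=\limsup_{k\to\infty}\ \limsup_{j_1\to\infty}\cdots\limsup_{j_k\to\infty}\psi(\sigma_{\mathbf j}).
\]
Let $I:=\Sigma\times\Sigma$, with the sum metric. For bounded $\psi\colon I\to\R$, put $M^2\psi:=M_\sigma M_\tau\psi(\sigma,\tau)$. Both functionals are monotone and sublinear, and they fix constants. Thus
\[
 \cF:=\{A\subseteq I:M^2\1_{I\setminus A}=0\}
\]
is a proper filter. A bounded function $\psi$ tends to $c$ along $\cF$ if and only if $M^2|\psi-c|=0$, and then $M^2\psi=c$. For each $J$, the filter contains the set
\[
 I_J:=\{(\sigma,\tau):J\le m\le l\text{ whenever }\sigma(m)\tau(l)>0\}.
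\]

\begin{lemma}[Interlacing]\label{lem:inter}
Every uniformly continuous $\phi\colon I\to L^0(\mu)$ with tight range converges in $L^0(\mu)$ along $\cF$.
\end{lemma}

\begin{proof}
\emph{One variable.} Let $H$ be a real Hilbert space, and let $\phi\colon\Sigma\to H$ be bounded with modulus $\kappa$. We claim that $M\norm{\phi-v}=0$ for some $v\in H$.

Put $\ve_k:=\kappa(1/k)$. Fix a free ultrafilter $\mathcal U$ on $\N$ and write $L_k:=\lim_{j_1\to\mathcal U}\cdots\lim_{j_k\to\mathcal U}$. Let $v_k:=L_k\phi(\sigma_{\mathbf j})$, with limits in the weak topology, and let $a(\mathbf j):=\phi(\sigma_{\mathbf j})-v_k$. If
\begin{equation}\label{eq:interlace}
 j_1<j_1'<j_2<\dots<j_k<j_k',
\end{equation}
then $d(\sigma_{\mathbf j},\sigma_{\mathbf j'})\le1/k$, and so
\[
 \norm{a(\mathbf j)}^2+\norm{a(\mathbf j')}^2-2\langle a(\mathbf j),a(\mathbf j')\rangle\le\ve_k^2.
\]
Take limits along $\mathcal U$ in the order $j_k',j_k,\dots,j_1',j_1$. Each limit acts on just one factor of the inner product, which therefore tends to $\langle L_ka,L_ka\rangle=0$. Hence $L_k\norm a\le\ve_k$.

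The measures of an increasing $km$-tuple and of its subtuple $(j_m,j_{2m},\dots,j_{km})$ are at distance at most $1/k$. By weak lower semicontinuity of the norm, $\norm{v_{km}-v_k}\le\ve_k$. Thus $\norm{v_k-v_m}\le\ve_k+\ve_m$, and $v_k$ converges to some $v$ with $\norm{v_k-v}\le\ve_k$.

The function $\psi(\mathbf j):=\norm{\phi(\sigma_{\mathbf j})-v}$ now satisfies $L_k\psi\le2\ve_k$. Under~\eqref{eq:interlace} we have $\psi(\mathbf j)\le\psi(\mathbf j')+\ve_k$. In the same order as before, take limits along $\mathcal U$ in the primed variables and upper limits in the others. This gives
\[
 \limsup_{j_1\to\infty}\cdots\limsup_{j_k\to\infty}\psi(\mathbf j)\le3\ve_k,
\]
and the claim follows.

\emph{Two variables.} Let $\phi\colon I\to H$ be bounded and uniformly continuous, and let $v(\sigma)$ be the vector given by the claim for $\phi(\sigma,\cdot)$. By sublinearity of $M$,
\[
 \norm{v(\sigma)-v(\sigma')}\le\sup_\tau\norm{\phi(\sigma,\tau)-\phi(\sigma',\tau)}.
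\]
So the claim applies to the bounded function $v(\cdot)$ and gives a vector $w$. Then $M^2\norm{\phi-w}\le M_\sigma\norm{v(\sigma)-w}=0$.

\emph{Values in $L^0$.} For $\phi$ as in the statement, $\tanh\phi$ is bounded and uniformly continuous into $L^2(\mu)$. It therefore converges along $\cF$ to some $w$. Tightness gives $|w|<1$ almost everywhere, and hence $\phi\to\artanh w$ in measure.
\end{proof}

\subsection{Continuous states}
For a compact space $\Omega$, let $\cC:=C(\Omega,[-1,1])$, with the norm $|f|_\Omega:=\max_\Omega|f|$. Elements of $\cC$ are not identified modulo null sets.

\begin{lemma}[Continuous model]\label{lem:model}
Let $(T_n)$ be $L^\infty$-equicontinuous with a tight family of outputs, and let $u_{n,r}\in B(\mu_n)$ for $n,r\in\N$. There are a closed subset $\Omega$ of the Cantor set, a Borel probability measure $\mu$ on it, measurable functions $\pi_n\colon\Omega_n\to\Omega$, and $T_0\colon\cC\to L^0(\mu)$ such that:
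\begin{enumerate}[(a)]
\item $u_{n,r}=g_r\circ\pi_n$, with $g_r\in\cC$ independent of $n$;
\item along a single subsequence, $\cD_{\mu_n}(f\circ\pi_n,T_n(f\circ\pi_n))\to\cD_\mu(f,T_0f)$ for all $k$ and $f\in\cC^k$;
\item $\norm{T_0f-T_0g}_q\le\omega(|f-g|_\Omega)$ for every common $(\infty,q)$-modulus $\omega$.
\end{enumerate}
Under the hypotheses of Theorem~\ref{C}, we may take $T_0\colon\cC\to\cC$ with
\begin{equation}\label{eq:intertwine}
 T_n(f\circ\pi_n)=(T_0f)\circ\pi_n,\qquad|T_0f-T_0g|_\Omega\le\omega(|f-g|_\Omega).
\end{equation}
\end{lemma}

\begin{proof}
We build a countable set $\mathcal W$ and functions $\pi_n\colon\Omega_n\to\{0,1\}^{\mathcal W}$ in stages. To \emph{record} a sequence of states $w_n\in B(\mu_n)$, add countably many indices to $\mathcal W$, and let the new coordinates of $\pi_n$ be the binary digits of $(1+w_n)/2$. Then $w_n=g\circ\pi_n$ for a continuous $[-1,1]$-valued $g$ independent of $n$.

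Call $f$ a \emph{step function} if it depends on finitely many coordinates and has rational values in $[-1,1]$. At stage $0$, record $(u_{n,r})_n$ for each $r$. At each later stage, record $(\tanh T_n(f\circ\pi_n))_n$ for every step function $f$ of the coordinates already defined. After countably many stages, each step function $f$ has a continuous $h_f$ with
\[
 \tanh T_n(f\circ\pi_n)=h_f\circ\pi_n\qquad\text{for all }n.
\]
Let $\Omega$ be the closure of the union of the supports of the measures $(\pi_n)_*\mu_n$, and modify $\pi_n$ on a null set to take values in $\Omega$. Then (a) holds, step functions are dense in $\cC$, and
\begin{equation}\label{eq:sup}
 |f|_\Omega=\sup_n\norm{f\circ\pi_n}_\infty\qquad\text{for }f\in C(\Omega).
\end{equation}

Choose a subsequence along which $(\pi_n)_*\mu_n$ converges weakly to some $\mu$. For a step function $f$,
\[
 \mu(|h_f|>\tanh R)\le\sup_n\mu_n(|T_n(f\circ\pi_n)|>R)\to0\qquad\text{as }R\to\infty.
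\]
So $T_0f:=\artanh h_f$ is finite almost everywhere. For step functions, (b) follows from the continuous mapping theorem, and (c) follows from (b) by lower semicontinuity. By (c) with $q=0$, we can extend $T_0$ continuously to $\cC$. Property (b) survives by equicontinuity, and (c) by lower semicontinuity and right-continuity of $\omega$.

In the setting of Theorem~\ref{C}, \eqref{eq:sup} gives $|h_f|_\Omega\le\tanh1$, so that $T_0f\in\cC$. It then gives~\eqref{eq:intertwine} for step functions. The general case follows by uniform approximation.
\end{proof}

\subsection{Measurable states}
Let $\Omega$ and $\mu$ be as above. Fix a refining sequence $(\cA_j)$ of finite partitions of $\Omega$ into nonempty clopen sets, with mesh tending to zero. Take $Z:=\bigsqcup_j\cA_j$ as the set of hidden vertices. For $x=(u,\xi)\in X(\mu)$, define $E_jx\in\cC$ as follows: on $A\in\cA_j$ it equals the mean of $u$ over $A$ if $\mu(A)>0$, and $\xi(A)$ otherwise. With the convention $\max\emptyset=-1$, set
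\[
 \Lambda x(\sigma,\tau):=\sum_{m,l}\sigma(m)\tau(l)\max_{m\le j\le l}E_jx\ \in\ \cC,\qquad(\sigma,\tau)\in I.
\]

\begin{lemma}[Approximation]\label{lem:Lambda}
Let $x=(u,\xi)$ and $x'$ belong to $X(\mu)$.
\begin{enumerate}[(a)]
\item The function $\Lambda x\colon I\to\cC$ is $2$-Lipschitz.
\item For each $i\in I$, the function $x\mapsto\Lambda x(i)$ is continuous, and $|\Lambda x(i)-\Lambda x'(i)|_\Omega\le\norm{x-x'}_\infty$.
\item $\Lambda x\to u$ in $L^1(\mu)$ along $\cF$.
\item For each $f\in\cC$ there is $\xi_f$ such that $\Lambda(f,\xi_f)\to f$ uniformly along $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a monotone sequence $(a_l)$ in $[-1,1]$, summation by parts gives $|\sum_la_l(\sigma(l)-\sigma'(l))|\le2d(\sigma,\sigma')$. At each point of $\Omega$, the quantity $\max_{m\le j\le l}E_jx$ is monotone in $m$ and in $l$. This proves (a). Part (b) holds for each $E_j$, and is preserved by finite maxima and averages. For $i\in I_J$ we have
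\[
 |\Lambda x(i)-u|\le\sup_{j\ge J}|E_jx-u|\qquad\text{pointwise}.
\]
The right side tends to zero in $L^1$ as $J\to\infty$, by martingale convergence and dominated convergence. This proves (c). For (d), let $\xi_f(A)$ be any value of $f$ on $A$. Then the right side tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For each $k$, fix a countable dense subset of $Q_k$. For each of its elements, choose $k$-tuples of states whose input--output laws under $T_n$ converge to it. Apply Lemma~\ref{lem:model} to all these states. By its parts (a) and (b),
\begin{equation}\label{eq:dense}
 \{\cD_\mu(f,T_0f):f\in\cC^k\}\quad\text{is a dense subset of }Q_k.
\end{equation}
In particular, $T_0$ has tight range.

\emph{Definition of $S$.} For $x\in X(\mu)$, the function $i\mapsto T_0(\Lambda x(i))$ is uniformly continuous, by Lemmas~\ref{lem:model}(c) and~\ref{lem:Lambda}(a). By Lemma~\ref{lem:inter}, the limit
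\[
 Sx:=\lim_{i\to\cF}T_0(\Lambda x(i))
\]
exists in $L^0(\mu)$. Every common $(\infty,q)$-modulus holds for $S$, by Lemma~\ref{lem:Lambda}(b) and lower semicontinuity. For $h\in L^0(\mu)$, the distance
\[
 \norm{Sx-h}_0=M^2\norm{T_0(\Lambda x(\cdot))-h}_0
\]
is obtained from continuous functions of $x$ by countably many upper limits. Since $L^0(\mu)$ is separable, $S$ is Borel.

Let $x$ be a $k$-tuple in $X(\mu)$ with visible part $u$. By Lemma~\ref{lem:Lambda}(c) and~\eqref{eq:dense},
\[
 \cD_\mu(u,Sx)=\lim_{i\to\cF}\cD_\mu\bigl(\Lambda x(i),T_0(\Lambda x(i))\bigr)\in Q_k.
\]
By Lemma~\ref{lem:Lambda}(d), $S(f,\xi_f)=T_0f$ for $f\in\cC$. So these laws are dense in $Q_k$, which proves (b).

\emph{Definition of $T$.} Choose a list $f^1,f^2,\dots$ of finite tuples in $\cC$ such that, for every $k$, the $k$-tuples occurring infinitely often have laws $\cD_\mu(f,T_0f)$ dense in $Q_k$. Replace each entry $f$ of $f^r$ by $(1-1/r)f+c/r$. Choose the constants $c\in[-1,1]$ successively, one for each entry, so that all entries of the new list have distinct integrals. They then represent distinct elements of $B(\mu)$, which form a countable set $N$. By uniform continuity of $T_0$, the laws of the new $k$-tuples are still dense in $Q_k$. Define
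\[
 Tf:=T_0f=S(f,\xi_f)\quad\text{for }f\in N,\qquad Tu:=S(u,0)\quad\text{for }u\notin N.
\]
Then $T$ is Borel, and $P_k(T)\subseteq P_k(S)$ is a dense subset of $Q_k$. Outside $N$, the map $T$ inherits the $(\infty,q)$-moduli of $S$. The case $p<\infty$ was treated in Section~\ref{sec:prelim}.
\end{proof}

\subsection{Trajectories}
To iterate the limit, we store an entire approximating family on the hidden vertices. We need a retraction theorem of Lindenstrauss~\cite{Li}, and include a short proof.

\begin{lemma}[Retraction]\label{lem:retract}
For every metric space $A$, there is a retraction of $[-1,1]^A$ onto its uniformly continuous elements that is $3$-Lipschitz in the supremum norm.
\end{lemma}

\begin{proof}
Given $\xi$, let $\xi_n(a):=\sup_b(\xi(b)-n\,d(a,b))$ and $\delta_n:=\sup(\xi_n-\xi)\ge0$. Both decrease with $n$. The function $h_n:=\xi_n-\delta_n$ is $n$-Lipschitz on $A$, depends on $\xi$ in a $3$-Lipschitz way, and satisfies $\xi-\delta_n\le h_n\le\xi$. For $n\ge m$ we have $h_n\le h_m+\delta_m-\delta_n$. As $(\delta_n)$ converges, $h:=\sup_nh_n$ is the uniform limit of $\max_{n\le m}h_n$, and so is uniformly continuous. If $\xi$ is uniformly continuous, then $\delta_n\to0$ and $h=\xi$. The retraction is $\xi\mapsto\max(-1,h)$.
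\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Pass to a subsequence along which every $\overline{P_k^{(t)}(T_n)}$ converges to a compact set $Q_k^{(t)}$. Apply Lemma~\ref{lem:model} to initial states whose trajectory laws approximate countable dense subsets of all these sets. By~\eqref{eq:intertwine},
\begin{equation}\label{eq:dense2}
 \{\cD_\mu(f,T_0f,\dots,T_0^tf):f\in\cC^k\}\quad\text{is a dense subset of }Q_k^{(t)}.
\end{equation}

Let $Y$ be the set of uniformly continuous functions $y\colon I\to\cC$, with the supremum metric. Then $T_0$ acts on $Y$ by composition, with modulus $\omega$. By Lemma~\ref{lem:inter}, the limit $\ell y:=\lim_\cF y$ exists in $B(\mu)$, and $\ell$ is $1$-Lipschitz for $\norm\cdot_\infty$. Abbreviate $\Lambda(u,0)\in Y$ to $\Lambda u$, so that $\ell\Lambda u=u$.

Take a countable dense set $D\subseteq\Omega$, and now use $Z:=I\times D$ as the set of hidden vertices. Then $Y$ embeds isometrically in $[-1,1]^Z$. Apply Lemma~\ref{lem:retract} first on $I\times D$, with the discrete metric on $D$. Then apply it on each slice $\{i\}\times D$, with the metric of $\Omega$. The second step is Lipschitz, so it preserves uniform continuity in $i$. We obtain a $9$-Lipschitz retraction $R\colon[-1,1]^Z\to Y$.

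Let $\clip$ denote truncation to $[-1,1]$, and define $\lambda\colon X(\mu)\to Y$ by
\[
 \lambda(u,\xi):=\clip\bigl(R\xi+\Lambda u-\Lambda\ell R\xi\bigr).
\]
This function is $19$-Lipschitz, and it satisfies $\ell\lambda(u,\xi)=u$ and $\lambda(\ell y,y)=y$ for $y\in Y$. Put $\widehat Tx:=(\ell T_0\lambda x,\,T_0\lambda x)$. By the second identity,
\[
 \widehat T^tx=(\ell T_0^t\lambda x,\,T_0^t\lambda x)\qquad\text{for }t\ge1,
\]
which gives the stated modulus. Together with the first identity, this shows that the visible part of $\widehat T^tx$ is $\lim_{i\to\cF}T_0^t(\lambda x(i))$ for every $t\ge0$. Hence $P_k^{(t)}(\widehat T)\subseteq Q_k^{(t)}$ by~\eqref{eq:dense2}. Finally, if $y\in Y$ has the constant value $f$, the visible trajectory of $(f,y)$ is $f,T_0f,T_0^2f,\dots$. So $P_k^{(t)}(\widehat T)$ contains the dense set in~\eqref{eq:dense2}.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{sec:B}

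\subsection{Reduction to tensors}
We use two results of Sclosa and Tanzi.

\begin{lemma}[{\cite[Lemma~4.4(b) and Corollary~4.7]{ST}}]\label{lem:ST}
Let $T_n\to T$, where all the maps are uniformly continuous. Then $(T_n)$ is $L^1$-equicontinuous. Moreover, for continuous $b_1,\dots,b_m\colon[-1,1]^k\to[-1,1]$, the sets
\[
 \bigl\{\cD_{\mu_n}\bigl(u,T_n(b_1(u)),\dots,T_n(b_m(u))\bigr):u\in B(\mu_n)^k\bigr\}
\]
converge in $d_H$ to the corresponding set for $T$.
\end{lemma}

These are proved in~\cite{ST} for maps in $\cT$. The form above follows by applying them to $\tanh T_n$, since the outputs are tight and $\artanh$ is uniformly continuous on compact subsets of $(-1,1)$.

Let $(W_n)$ be a linear sequence. It has a limit $W$ by Theorem~\ref{A}, and every limit is uniformly continuous. By Lemma~\ref{lem:ST}, the identities $W_n(\frac{u+w}2)=\frac12(W_nu+W_nw)$ and $W_n(cu)=cW_nu$, for $|c|\le1$, pass to $W$. So $W$ extends to a linear operator on $L^\infty(\mu)$.

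A \emph{tensor} is a finite sum $H(s,t)=\sum_la_l(s)b_l(t)$ with continuous factors. In this case $W[H]u=\sum_la_l(u)W(b_l(u))$, and this formula defines a uniformly continuous map on $B(\mu)$. By Lemma~\ref{lem:ST} and tightness, tensors are admissible.

\begin{lemma}\label{lem:tensor}
Suppose that tensors $H_m$ converge pointwise to $G$, and that $\norm{W_n[G-H_m]u}_0\to0$ uniformly over $n$ and simple states $u$. Then $G$ is admissible.
\end{lemma}

\begin{proof}
For a tensor $H$, admissibility gives $\sup_u\norm{W[H]u}_0\le\sup_{n,u}\norm{W_n[H]u}_0$, and simple states suffice in the suprema. Apply this to $H_m-H_l$. It follows that $W_n[H_m]u$ and $W[H_m]u$ converge as $m\to\infty$, uniformly in $n$ and $u$. The limits extend $W_n[G]$ and $W[G]$. Such uniform limits preserve uniform continuity, tightness and convergence of profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
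We have $|W_n[H]u|\le\norm H_\infty\sum_j|W_n\1_{E_j}|$, and tensors are dense in $C([-1,1]^2)$. So tight row sums are sufficient, by Lemma~\ref{lem:tensor}.

Conversely, let all $G$ be admissible, and fix $\ve>0$. The closed sets
\[
 \{G:\norm{m^{-1}W_n[G]u}_0\le\ve\text{ for all $n$ and all simple $u$}\},\qquad m\in\N,
\]
cover $C([-1,1]^2)$, because action convergent sequences have tight outputs. By Baire's theorem there is $\delta>0$ such that $\norm{W_n[H]u}_0\le2\ve$ whenever $\norm H_\infty\le\delta$. Given $n$ and a partition $(E_j)$, take a simple state $u$ whose value at a point encodes both its cell and the signs of all the $W_n\1_{E_j}$ there. Choose $H$, with $\norm H_\infty\le\delta$, so that $H(u(x),u(y))=\delta\operatorname{sign}W_n\1_{E_j}(x)$ for $y\in E_j$. Then $W_n[H]u=\delta\sum_j|W_n\1_{E_j}|$. Thus this row sum exceeds $1/\delta$ with probability at most $2\ve$.
\end{proof}

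\subsection{Couplings admissible for all sequences}
The next lemma is a quantitative form of theorems of Nikishin~\cite{Ni} and Maurey~\cite{Ma}. We give the standard arguments, because we need constants independent of $W$.

\begin{lemma}\label{lem:NM}
Let $W$ be linear, with $\mu(|Wf|>R)\le\ve$ for all $f\in B(\mu)$. There is a set $E$ with $\mu(E)\ge1-2\ve$ such that
\[
 \int_E\Bigl(\sum_l|Wf_l|^2\Bigr)^{1/4}d\mu\le C\sqrt R
\]
for all simple functions $f_l$ with $\sum_lf_l^2\le1$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Call a set $A$ of positive measure \emph{bad} if $\mu(A)|Wf_A|>R$ on $A$ for some $f_A\in B(\mu)$. Let $(A_j)$ be a maximal disjoint family of bad sets, and let $E$ be the complement of their union. With independent random signs, $f:=\sum_{j\le J}\pm\mu(A_j)f_{A_j}$ lies in $B(\mu)$. At each point of $\bigcup_{j\le J}A_j$, we have $|Wf|>R$ with probability at least $1/2$. Hence $\mu(E)\ge1-2\ve$. By maximality, $\mu(E\cap\{|Wf|>t\})\le R/t$ for all $f\in B(\mu)$, and therefore
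\begin{equation}\label{eq:half}
 \int_E|Wf|^{1/2}\,d\mu\le2\sqrt R.
\end{equation}

By monotone convergence it suffices to treat finitely many $f_l$. Fix a finite partition on whose cells they are constant. Let $K<\infty$ be the supremum of $\int_E\norm{Wf}^{1/2}d\mu$ over Hilbert space valued $f$ that are constant on the cells and have norm at most $1$. We may realize the values of such an $f$ as jointly Gaussian centred variables in a space $L^2(\gamma)$. Truncate them at height $h$. This gives $f=f'+f''$, with $|f'|\le h$ and $\norm{f''}_{L^2(\gamma)}\le\eta(h)$, where $\eta(h)\to0$ as $h\to\infty$. Each $Wf(x)$ is Gaussian, so for an absolute constant $c>0$,
\[
 c\norm{Wf(x)}^{1/2}=\E_\gamma|Wf(x)|^{1/2}\le\E_\gamma|Wf'(x)|^{1/2}+\norm{Wf''(x)}^{1/2}.
\]
Integrating over $E$ and using~\eqref{eq:half} gives $cK\le2\sqrt{hR}+\sqrt{\eta(h)}\,K$. Now choose $h$ with $\sqrt{\eta(h)}\le c/2$.
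\end{proof}

Let $X_j$ be the grid of mesh $2^{-j}$ in $[-1,1]$, and let $(h_a)_{a\in X_j}$ be its piecewise linear hat functions. The tensor $G_j(s,t):=\sum_{a,b\in X_j}G(a,b)h_a(s)h_b(t)$ is the bilinear interpolant of $G$, and $G_j\to G$ uniformly.

\begin{proof}[Proof of Theorem~\ref{B}(b)]
\emph{Sufficiency.} Write $G(s,t)=\sum_l\lambda_la_l(s)b_l(t)$, with $|a_l|,|b_l|\le1$ and summable $\lambda_l>0$. Let $H_m$ be the $m$th partial sum, and let $t_m:=\sum_{l>m}\lambda_l$. For a simple state $u$, the Cauchy--Schwarz inequality gives
\[
 |W_n[G-H_m]u|\le t_m\Bigl(\sum_{l>m}|W_nf_l|^2\Bigr)^{1/2},\qquad f_l:=\sqrt{\lambda_l/t_m}\;b_l(u).
\]
Given $\ve$, tightness provides one $R$ for which Lemma~\ref{lem:NM} applies to every $W_n$. Hence $\norm{W_n[G-H_m]u}_0\le2\ve+C\sqrt{t_mR}$, and Lemma~\ref{lem:tensor} applies.

\emph{Necessity.} The functions~\eqref{eq:V} form a Banach space $V$, normed by the infimum of $\sum_l\norm{a_l}_\infty\norm{b_l}_\infty$. Suppose that $G\notin V$. Then $(G_j)$ is not Cauchy in $V$. So, for some $\ve\in(0,1/3)$, there are arbitrarily large $j<j'$ with $\norm{G_{j'}-G_j}_V>\ve$. Put $X:=X_{j'}$. The function $G_{j'}-G_j$ is the bilinear interpolant of its restriction to $X^2$, so this restriction also has projective tensor norm above $\ve$. By duality there is a matrix $A$ on $X$ with
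\[
 \Bigl|\sum_{a,b}A_{ab}f_ag_b\Bigr|\le\norm f_\infty\norm g_\infty\quad\text{for all }f,g,\qquad\sum_{a,b}A_{ab}(G-G_j)(a,b)>\ve.
\]
On $X^2$ we have $G_j(a,b)=\E\,G(\phi(a),\psi(b))$, for independent random roundings $\phi,\psi\colon X\to X_j$ that move points by at most $2^{-j}$. We can therefore fix $\phi$ and $\psi$ so that the numbers
\[
 s_a:=\Bigl|\sum_bA_{ab}\bigl(G(a,b)-G(\phi(a),\psi(b))\bigr)\Bigr|
\]
have sum $s>\ve$.

Grothendieck's theorem (see~\cite{Pi}) gives probability measures $\alpha_0,\beta_0$ on $X$ such that
\[
 \Bigl|\sum_{a,b}A_{ab}f_ag_b\Bigr|\le K\norm f_{L^2(\alpha_0)}\norm g_{L^2(\beta_0)},
\]
with $K$ absolute. Let $\alpha$ be the average of $\alpha_0$, $(s_a/s)_a$ and the uniform measure. Let $\beta$ be the average of $\beta_0$ and the uniform measure. Give $X\sqcup X$ the measure $\frac12\alpha\oplus\frac12\beta$. Set $W(a,b):=A_{ab}/\alpha_a$ for $a$ in the first copy and $b$ in the second, and let the other entries vanish. Then $\norm W_{2\to2}\le\sqrt6K$. The states $u=(\mathrm{id},\mathrm{id})$ and $w=(\phi,\psi)$ satisfy $\norm{u-w}_\infty\le2^{-j}$, but
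\[
 \norm{W[G]u-W[G]w}_0=\tfrac12\sum_a\min(\alpha_a,s_a)\ge\tfrac12\min(1/3,s)\ge\ve/2.
\]
Let $j\to\infty$, and extract an action convergent subsequence of these matrices. It is a linear sequence for which the maps $W[G]$ are not equicontinuous. By Lemma~\ref{lem:ST}, $G$ is not admissible for it.
\end{proof}

\subsection{The smoothness threshold}
For $r=2$, condition~\eqref{eq:dini} is Bernstein's condition for absolute convergence of a Fourier series. Our counterexample adapts the classical proof that this condition is sharp; see~\cite{Kh}.

\begin{proof}[Proof of Theorem~\ref{B}(c)]
By scaling, we may assume $\norm{W_n}_{p\to q}\le1$. If $q=\infty$, the row sums are at most $1$. If $p=1$, they have integral at most $1$. So the case $r=\infty$ follows from (a). From now on let $r<\infty$.

\emph{Sufficiency.} Put $D:=G_j-G_{j-1}$ and $m:=|X_j|=2^{j+1}+1$. Then $\norm D_\infty\le6\kappa(2^{-j})$. We claim that
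\begin{equation}\label{eq:scale}
 \norm{W_n[D]u}_1\le\sqrt2\,m^{1/r}\norm D_\infty.
\end{equation}
First, $W_n[D]u=\sum_{a\in X_j}h_a(u)W_n(D(a,u))$ is bounded pointwise by $\max_a|W_n(D(a,u))|$. This maximum has $L^q$ norm at most $m^{1/q}\norm D_\infty$. Second,
\[
 |W_n[D]u|\le\norm D_\infty\sum_{b\in X_j}|W_n(h_b(u))|.
\]
The integral of the sum is at most $\sum_b\norm{h_b(u)}_p\le m^{1/p'}$, by H\"older's inequality. It is also at most $\sqrt{2m}\,\E\norm{W_n\sum_b\pm h_b(u)}_1\le\sqrt{2m}$, by the Cauchy--Schwarz and Khintchine inequalities. These three bounds prove~\eqref{eq:scale}. Summing over $j$ and using~\eqref{eq:dini}, we can apply Lemma~\ref{lem:tensor} to the tensors $G_j$.

\emph{Necessity.} Suppose that the series diverges. Interpolate $\kappa$ linearly between the points $2^{-j}$, $j\ge0$, and continue it as a constant beyond $1$. By concavity, the result is at most $\kappa$ and has the form $\sum_{j\ge0}c_j\min(1,2^jt)$ with $c_j\ge0$. Since $\sum_{k\ge0}2^{k/r}\min(1,2^{j-k})\lesssim2^{j/r}$, we have $\sum_jc_j2^{j/r}=\infty$.

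Work on $\R/2\mathbb Z$ with normalized Lebesgue measure. The Rudin--Shapiro signs give polynomials
\[
 R_j(x)=\sum_{2^j\le m<2^{j+1}}\pm\cos(\pi mx),\qquad\norm{R_j}_\infty\lesssim2^{j/2}.
\]
By Bernstein's inequality for derivatives, $g:=\sum_jc_j2^{-j/2}R_j$ has modulus $O(\kappa)$. So a positive multiple of $G(s,t):=g(s-t)$ has modulus $\kappa$.

Let $K_n:=\sum_{j\le n}2^{-j(1/2-1/r)}R_j$. Convolution with $R_j$ has norm $O(2^{j/2})$ from $L^1$ to $L^\infty$, and at most $1$ on $L^2$. By interpolation, its norm from $L^{r'}$ to $L^r$ is $O(2^{j(1/2-1/r)})$. Let $\Delta_j$ project onto the frequencies $2^j\le|m|<2^{j+1}$. Since $1<r'\le2\le r<\infty$, the Littlewood--Paley theorem~\cite[Chapter~XV]{Zy} and Minkowski's inequality give, uniformly in $n$,
\[
 \norm{K_n*f}_r^2\lesssim\sum_j\norm{\Delta_j(K_n*f)}_r^2\lesssim\sum_j\norm{\Delta_jf}_{r'}^2\lesssim\norm f_{r'}^2.
\]
On the other hand, $s_n:=\int K_ng=\frac12\sum_{j\le n}c_j2^{j/r}\to\infty$. For large $n$, put $W_nf:=s_n^{-1/2}K_n*f$. Then $\norm{W_n}_{p\to q}\le\norm{W_n}_{r'\to r}\to0$, and $(W_n)$ is a linear sequence with limit $0$. At the state $u(x)=x\in[-1,1)$, the continuous extension of $W_n[G]$ takes the value
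\[
 s_n^{-1/2}\int K_n(x-y)g(x-y)\,dy=\sqrt{s_n}.
\]
These outputs are not tight, so $G$ is not admissible.
\end{proof}

\section{Proof of Theorem~\ref{D}}

We use the ultraproduct $(\Omega,\mu)$ of the spaces $(\Omega_n,\mu_n)$ along a free ultrafilter, with its Loeb measure~\cite{Lo}. A tight sequence $f_n\in L^0(\mu_n)$ has an ultralimit $[f_n]\in L^0(\mu)$. The joint law of finitely many ultralimits is the limit of the joint laws along the ultrafilter. Every element of $B(\mu)$ has the form $[u_n]$ with $u_n\in B(\mu_n)$.

\begin{proof}[Proof of (a)]
Every law in the profile of a map is single-valued, so the condition is necessary.

Conversely, assume the condition. The sets $Q_k$ are stable under selecting and repeating coordinate pairs $(x_i,y_i)$. Any $\rho\in Q_k$ and $\rho'\in Q_l$ have a coupling in $Q_{k+l}$: concatenate approximating tuples and take a cluster point. Let $Q_\infty$ be the compact metrizable space of laws of sequences $(x_i,y_i)_{i\in\N}$ whose first $k$ pairs have law in $Q_k$, for every $k$. It projects onto each $Q_k$. Consider the open sets
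\[
 \{\norm{x_i-x_j}_1>0\ \text{ or }\ \norm{y_i-y_j}_0<1/m\},\qquad\{\text{some $k$ pairs have law in }O\},
\]
where $i,j,m,k\in\N$, and $O$ runs over a countable base of nonempty open subsets of $Q_k$. Those of the first kind are dense by assumption, and those of the second kind by the coupling property. By Baire's theorem, some $\rho\in Q_\infty$ belongs to all of them.

A diagonal argument gives states $u_{n,r}$ such that the laws of $(u_{n,r},T_nu_{n,r})_{r\in\N}$ converge to $\rho$. On the ultraproduct, set $T[u_{n,r}]:=[T_nu_{n,r}]$. This is well defined, by the sets of the first kind. For every other state $u$, choose any representation $u=[u_n]$ and set $Tu:=[T_nu_n]$. Then $P_k(T)\subseteq Q_k$, and $P_k(T)$ is dense by the sets of the second kind.
\end{proof}

\begin{proof}[Proof of (b)]
For a nonempty compact set $C\subseteq[0,1/2]$, define $T_n^C\in\cT$ on the Lebesgue square $[0,1]^2$ by
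\[
 (T_n^Cu)(s,t):=\cos\frac{ms+t}{\dist(m,C)+1/n},\qquad m:=\int u.
\]
We claim that an action convergent subsequence of $(T_n^C)$ has a limit on a standard space if and only if $C$ is countable.

Let $T$ be a limit, and view $c\ne c'$ in $C$ as constant states. The law $\cD(c,c',Tc,Tc')$ is approximated using states with means $m_n\to c$ and $m_n'\to c'$. The two outputs are cosines whose frequency vectors tend to infinity in nonparallel directions. The sum and difference of these vectors also tend to infinity, so $\norm{Tc-Tc'}_2=1$. On a standard space $L^2$ is separable, and thus $C$ is countable.

Conversely, let $C$ be countable. We first verify the condition in (a). Let $\rho\in Q_k$ be approximated using states $u_{n,i}$, $i\le k$, with means $m_{n,i}\to m_i$. Choose distinct Rademacher functions $r_{n,1},\dots,r_{n,k}$ with $\langle r_{n,i},u_{n,j}\rangle\to0$ for all $i,j$. Fix $\theta\in(0,1)$. Whenever $m_i\in C$, replace $u_{n,i}$ by
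\[
 (1-\theta)u_{n,i}+\theta\bigl(m_{n,i}+r_{n,i}/4\bigr).
\]
For large $n$ this is a state with the same mean, and hence the same output. Testing against $r_{n,i}$ shows that its $L^1$ distance from each other entry is at least $\theta/4-o(1)$. So two different entries can coincide in the limit only if $m_i=m_j\notin C$, and then their outputs coincide in the limit too. Every cluster point of the new laws is therefore single-valued. As $\theta\to0$, these cluster points approach $\rho$.

Now carry out the construction in (a). Represent each of the remaining states, of mean $m$, by states $u_n$ of mean exactly $m$. This can be arranged by mixing $u_n$ with $1$ or $-1$, at an $L^1$ cost of $|m-\int u_n|$. Outside a countable set of states, $Tu$ then depends only on $m$, and does so continuously for $m\notin C$. Hence $T$ has separable range. Up to null sets, this range and the states $[u_{n,r}]$ are measurable for a countably generated $\sigma$-algebra. The restriction of $T$ to that $\sigma$-algebra is still a limit, and can be realized on $\{0,1\}^\N$. This proves the claim.

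For each $n$, the point $(\overline{P_k(T_n^C)})_k\in\cQ$ depends continuously on $C$ in the Hausdorff metric. A cluster point of a sequence in a compact metric space can be chosen in a Borel way: from successively finer finite covers, take the first member containing infinitely many of the terms retained so far. We obtain a Borel function $C\mapsto Q^C\in\cQ$ such that $Q^C$ is realized on a standard space exactly when $C$ is countable. By a theorem of Hurewicz, the countable compact subsets of an interval do not form a Borel set~\cite[Theorem~27.5]{Ke}.
\end{proof}

\section{Remarks and open problems}

\subsection{The completion at $p=\infty$}
Theorem~\ref{A}(b) has a converse. Let $S$ be a map with hidden vertices and with $(\infty,0)$-modulus $\omega$. Give the hidden vertices positive weights of total mass $1/n$, rescale $\mu$ by $1-1/n$, and set the output to zero on $Z$. This gives ordinary maps with modulus $\omega$ that converge to $S$. Thus the maps with hidden vertices and modulus $\omega$ represent exactly the limits of ordinary maps with modulus $\omega$.

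\subsection{Relation with the linear theory}
Theorem~\ref{A} applies to every action convergent sequence of linear operators bounded in $\norm\cdot_{\infty\to1}$. Without $L^1$-equicontinuity, the Borel limit that it produces need not be linear. The limits of stars in~\cite{Hr} are of a different kind: they are linear, and are defined through finitely additive measures.

\subsection{Open problems}
We do not know for which sequences one can take $N=\emptyset$ in Theorem~\ref{A}. It would also be useful to have explicit limits, with a natural set of hidden vertices, for maximum dynamics on scale-free graphs.

\end{document}
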